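\documentclass{article}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\R}{\mathbb R}
\newcommand{\cA}{\mathcal A}
\newcommand{\cC}{\mathcal C}
\newcommand{\cR}{\mathcal R}
\newcommand{\cG}{\mathcal G}
\newcommand{\jb}[1]{\langle #1\rangle}
\DeclareMathOperator{\sgn}{sgn}

\title{Resonant Geometry, Well-Posedness and Blow-up\\ for the 3D Inertial Wave Kinetic Equation}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
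\maketitle

\begin{abstract}
We consider the wave kinetic equation (WKE) derived by Galtier for inertial waves in a rapidly rotating three-dimensional fluid. It couples two helicity branches, its frequency vanishes on a whole plane, and its collision rate grows like $|k|^2$. We show that, in suitable coordinates, the resonant surfaces of all helicity configurations form a single flat disc on which the collision kernel is explicit. We deduce local well-posedness in weighted H\"older spaces, with no cut-off and no axisymmetry assumption. We then show that the restriction of the spectrum to the zero-frequency plane obeys a closed equation, and that every solution for which this restriction is not zero blows up in finite time. Blow-up therefore occurs for an open and dense set of data, including arbitrarily small Schwartz data. To our knowledge these are the first existence and singularity theorems for this equation.
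\end{abstract}

\tableofcontents

\section{Introduction}

\subsection{Background on inertial waves}

In a frame rotating about the vertical unit vector $\hat z$, an ideal incompressible fluid obeys
\[
\partial_tu+u\cdot\nabla u+\hat z\times u=-\nabla P,\qquad \nabla\cdot u=0 .
\]
The linear part is diagonalized by the helical Fourier modes, which are eigenfunctions of the curl with eigenvalue $\sigma|k|$, $\sigma=\pm1$; see Waleffe~\cite{Waleffe}. These modes are the inertial waves, and their frequency is $\sigma k_3/|k|$. At small amplitude they are expected to exchange energy mainly through resonant triads. This regime is one of the standard examples of wave turbulence, and it has been realized in the laboratory~\cite{Yarom,Monsalve}.

\subsection{The inertial-wave kinetic equation of Galtier}

The kinetic equation for this regime was derived formally by Galtier~\cite{Galtier03}; for other derivations see~\cite{Bellet,Gelash,Galtier23}. Much of the physics literature concerns its stationary power laws in the axisymmetric limit $|k_3|\ll|k|$~\cite{Galtier03,DavidGaltier}.

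The frequency vanishes on the \emph{slow plane} $\{k_3=0\}$, and the behavior of the spectrum there is a central issue of the theory. By an observation of Greenspan~\cite{Greenspan}, two resonant waves of nonzero frequency exert no force on a slow mode. Nevertheless, the computations of Bellet--Godeferd--Scott--Cambon~\cite{Bellet} show energy moving toward the slow plane and a singularity developing there. The stationary spectra of~\cite{Galtier03} and of Aharony Shapira--Shavit~\cite{Shapira} are also singular on this plane.

Two basic questions have remained open. Is the Cauchy problem well posed when the slow modes are kept? If so, do regular solutions stay regular? We answer the first positively, and the second negatively for generic data.

\subsection{Mathematical wave kinetic theory}

\subsubsection*{Well-posedness}

For four-wave equations with radial dispersion relations, a local theory was developed by Germain--Ionescu--Tran~\cite{GIT}. Ampatzoglou--L\'eger~\cite{AL} showed that it fails in weighted $L^\infty$ spaces when the kernel grows too fast. For gravity water waves, Pan--Wu~\cite{PanWu} obtained local solutions by splitting the collision operator into a dissipative part and a bounded part, and Wang~\cite{Wang} adapted this method to capillary waves. Deng--Ionescu--Pusateri~\cite{DIP} then proved well-posedness in weighted Sobolev spaces for gravity waves, and treated one-dimensional gravity-capillary waves. In all these models the dispersion relation is radial. For stratified flows, Gamba--Smith--Tran~\cite{GST} solved a model with broadened resonances.

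The work closest to ours is that of Xiang~\cite{Xiang} on the two-dimensional Boussinesq WKE, which also has two branches and a dispersion relation of degree zero. Its main idea is to solve the momentum relation for the lengths of the wave vectors in terms of their directions, so that the frequency constraint becomes linear. The collision integral can then be estimated explicitly near the collapsed endpoints, where one wave vector is much shorter than the others. This gives local well-posedness in weighted $L^\infty$ spaces after an angular cut-off that removes, in particular, the slow modes.

\subsubsection*{Singularity formation}

Blow-up and transfer of energy to infinity have been proved for isotropic solutions, by Escobedo--Vel\'azquez~\cite{EV} for four waves and by Soffer--Tran~\cite{ST} for three waves; see also Staffilani--Tran~\cite{StT}. These arguments work with a one-dimensional equation in the frequency variable. The equation for inertial waves has no such reduction.

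\subsection{The formal WKE}

A mode is a pair $\alpha=(\sigma_\alpha,k_\alpha)\in\mathcal M:=\{\pm1\}\times(\R^3\setminus\{0\})$, and $\int d\alpha$ includes the sum over $\sigma_\alpha$. We set
\[
s_\alpha=\sigma_\alpha|k_\alpha|,\qquad n_\alpha=\frac{k_\alpha}{s_\alpha}\in S^2,\qquad \omega_\alpha=n_\alpha\cdot\hat z .
\]
The unknown is the energy spectrum $e_\alpha(t)=e(t,\sigma_\alpha,k_\alpha)\ge0$. It is even in $k$ because $u$ is real, and all functions on $\mathcal M$ below are assumed even in $k$. After a rescaling of time, the WKE is $\partial_te=\cC(e)$, where
\begin{equation}\label{eq:WKE}
\cC(e)(\alpha)=\int G\,V_\alpha\bigl(V_\alpha e_\beta e_\gamma+V_\beta e_\alpha e_\gamma+V_\gamma e_\alpha e_\beta\bigr)\,
\delta(k_\alpha+k_\beta+k_\gamma)\,\delta(\Omega)\,d\beta\,d\gamma .
\end{equation}
Here $\Omega=\omega_\alpha+\omega_\beta+\omega_\gamma$ and
\[
V_\alpha=s_\beta-s_\gamma,\quad V_\beta=s_\gamma-s_\alpha,\quad V_\gamma=s_\alpha-s_\beta,\qquad
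G=(s_\alpha+s_\beta+s_\gamma)^2\,\frac{|k_\beta\times k_\gamma|^2}{(s_\alpha s_\beta s_\gamma)^2}.
\]
The factor $G$ is symmetric in the three modes. On a resonant triad, $(\omega_\alpha,\omega_\beta,\omega_\gamma)$ is proportional to $(V_\alpha,V_\beta,V_\gamma)$, which gives the other usual form of the equation. The delta functions are resolved in \eqref{eq:disc} below, and that formula is our definition of $\cC$.

\subsection{Main Results}

\begin{definition}
Let $\|e\|_{L^\infty_m}=\sup_{\mathcal M}\jb k^m|e|$, and let $X_m$ be the space with norm
\[
\|e\|_{X_m}=\|e\|_{L^\infty_m}+\sup_{\sigma}\ \sup_{0<|k-k'|\le|k|/2}
\jb k^{m-4}\,\frac{\bigl||k|^2e(\sigma,k)-|k'|^2e(\sigma,k')\bigr|}{|k-k'|^{1/2}} .
\]
For $m>5$, a \emph{classical solution with decay $m$} on an interval $I$ is a continuous function $e\ge0$ on $I\times\mathcal M$ that is bounded in $L^\infty_m$ on compact subintervals and satisfies $\partial_te=\cC(e)$ at every point.
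\end{definition}

For such $e$ the function $\cC(e)$ is continuous (Remark~\ref{rem:cons}). It is therefore enough to require the equation off the slow plane. The space $X_m$ contains all even Schwartz functions.

\begin{theorem}[Local well-posedness]\label{thm:LWP}
Let $m\ge9$ and $0\le e_0\in X_m$. There is a classical solution with $e(0)=e_0$ on $[0,T]$, where $T=c_m\|e_0\|_{X_m}^{-1}$, and it satisfies
\[
\sup_{0\le t\le T}\|e(t)\|_{X_m}\le C_m\|e_0\|_{X_m}.
\]
It is unique among classical solutions with decay $m$. On bounded subsets of $X_m$, the map $e_0\mapsto e(t)$ is Lipschitz for the $L^\infty_{m-3}$ norm. The energy $\int e_\alpha\,d\alpha$ and the helicity $\int s_\alpha e_\alpha\,d\alpha$ are conserved.
\end{theorem}

\begin{theorem}[Finite-time blow-up]\label{thm:blowup}
Let $m>5$, and suppose that $e_0(\sigma,k)>0$ for some $(\sigma,k)\in\mathcal M$ with $k_3=0$. Then there is no classical solution with decay $m$ on $[0,\infty)$ with initial datum $e_0$.
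\end{theorem}

Iterating Theorem~\ref{thm:LWP} gives a maximal solution in $X_m$, on an interval $[0,T_*)$. The two theorems have the following immediate consequence.

\begin{corollary}[Generic blow-up]
Let $m\ge9$. If $0\le e_0\in X_m$ does not vanish identically on the slow plane, then $T_*<\infty$ and $\|e(t)\|_{X_m}\ge c_m/(T_*-t)$. Such data form an open and dense subset of the nonnegative cone of $X_m$.
\end{corollary}

\paragraph{Contributions and scope.}
We carry the parametrization of~\cite{Xiang} to three dimensions by using the sum of two directions, $U=n_\beta+n_\gamma$, as the coordinate. The resonant set becomes a horizontal disc, and the collapsed endpoints become two circles in it. One circle describes the decay of a long wave into two short ones. The other describes the scattering of a short wave by a long, nearly slow wave. For internal waves these processes are called parametric subharmonic instability and induced diffusion~\cite{McComas}.

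Scattering occurs at a rate of order $|k|^2$, so the equation is not an ODE in $L^\infty_m$. We isolate this part, as in~\cite{PanWu} and~\cite[Section~7]{Xiang}, and we measure regularity with a weaker weight, as in~\cite{DIP}. Instead of energy estimates we use a maximum principle for pairs of points, in the spirit of~\cite{IL}. The H\"older exponent $\frac12$ is what is needed to cancel the drift produced by scattering.

Blow-up comes from a competition between the two circles. In a weighted entropy on the slow plane, the gain from decay is asymptotically five times the loss from scattering. The proof uses three classical devices: spreading of positivity as for the Boltzmann equation~\cite{PW}, the symmetrization behind the Donsker--Varadhan formula~\cite{DV}, and Jensen's inequality as in Kaplan's method~\cite{Kaplan}.

Some questions remain. Theorem~\ref{thm:blowup} does not cover data that vanish on the entire slow plane, and it does not say whether energy is lost at the blow-up time. We do not claim that $m\ge9$ is optimal; the scaling exponent is $m=5$. Finally, our results concern the kinetic equation itself, and we do not derive it from the Euler equations.

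\subsection{Organization of the article}

Section~\ref{sec:geom} parametrizes the resonant set and splits the collision operator in two parts. These are estimated in Sections~\ref{sec:R} and~\ref{sec:A}. Theorem~\ref{thm:LWP} is proved in Section~\ref{sec:LWP} and Theorem~\ref{thm:blowup} in Section~\ref{sec:blowup}. Appendix~\ref{app} contains a comparison principle. Implicit constants depend only on $m$ unless stated otherwise.

\section{Structural Properties and Resonance Geometry}\label{sec:geom}

\subsection{Unit-scale parametrization}

Fix the output mode $\alpha$, and write $s=s_\alpha$, $n=n_\alpha$, $\lambda=|k_\alpha|$. Set
\[
a=s_\beta/s,\qquad b=s_\gamma/s,\qquad S=1+a+b .
\]
The momentum relation is $n+an_\beta+bn_\gamma=0$. In particular $|a|+|b|\ge1$ and $\bigl||a|-|b|\bigr|\le1$. The integrand of \eqref{eq:WKE} is symmetric in $\beta,\gamma$, and it vanishes if $a=b$ or if the triad is collinear. We therefore consider only non-collinear triads with $a<b$.

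\begin{proposition}[Parametrization by directions]\label{prop:param}
The map $(\beta,\gamma)\mapsto U=n_\beta+n_\gamma$ is a diffeomorphism from these triads onto
\[
\{U\in\R^3:\ |U|<2,\ U\times n\ne0,\ |U\pm n|\ne1\}.
\]
Write $U=2\cos x\,\xi$ and $n=\cos y\,\xi+\sin y\,\xi'$, with $\xi,\xi'$ orthonormal, $0<x<\frac\pi2$ and $0<y<\pi$. The inverse map is
\begin{equation}\label{eq:inverse}
n_{\beta},n_\gamma=\cos x\,\xi\pm\sin x\,\xi',\qquad
a=-\frac{\sin(x+y)}{\sin2x},\qquad b=\frac{\sin(y-x)}{\sin2x}.
\end{equation}
Moreover,
\begin{equation}\label{eq:jac}
\Omega=\omega_\alpha+U_3,\qquad G\,|V_\alpha|\,dk_\beta=\lambda^4S^2a^2b^2\,dU .
\end{equation}
\end{proposition}

\begin{proof}
Two non-parallel unit vectors can be written uniquely as $\cos x\,\xi\pm\sin x\,\xi'$. The momentum relation then says that $n=\cos y\,\xi+\sin y\,\xi'$ with
\begin{equation}\label{eq:ab}
a+b=-\frac{\cos y}{\cos x},\qquad b-a=\frac{\sin y}{\sin x},
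\end{equation}
and $a<b$ means $\sin y>0$. This gives \eqref{eq:inverse}. Since $|U\pm n|^2-1=4\cos x(\cos x\pm\cos y)$, the two excluded spheres correspond to $a=0$ and $b=0$.

Let $\varphi$ be the azimuth about $n$. In bipolar and spherical coordinates respectively,
\[
dk_\beta=\lambda^3|ab|\,da\,db\,d\varphi,\qquad dU=8\cos^2x\,\sin x\,\sin y\,dx\,dy\,d\varphi .
\]
Differentiating \eqref{eq:ab} gives
\[
da\,db=\frac12\left|\frac{\cos^2y}{\cos^2x}-\frac{\sin^2y}{\sin^2x}\right|dx\,dy=2|ab|\,dx\,dy .
\]
Finally $G=S^2\sin^22x$ and $|V_\alpha|=\lambda\sin y/\sin x$. Multiplying these factors gives \eqref{eq:jac}.
\end{proof}

\subsection{Scaling and co-area representation}

By \eqref{eq:jac}, the resonant set is the disc
\[
D_\alpha=\{U:\ |U|<2,\ U_3=-\omega_\alpha\},
\]
and $\delta(\Omega)\,dU$ is its area measure, again denoted by $dU$. Since $\sgn V_\alpha=-\sigma_\alpha$ when $a<b$, we obtain
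\begin{equation}\label{eq:disc}
\cC(e)(\alpha)=2\lambda^5\int_{D_\alpha}S^2a^2b^2\Bigl[(b-a)e_\beta e_\gamma+(1-b)e_\alpha e_\gamma+(a-1)e_\alpha e_\beta\Bigr]dU .
\end{equation}
This single integral contains all four choices of $(\sigma_\beta,\sigma_\gamma)$.

\begin{lemma}[Closed equation on the slow plane]\label{lem:slow}
If $\omega_\alpha=0$, then $\cC(e)(\alpha)$ depends only on the values of $e$ on the slow plane, and
\begin{equation}\label{eq:slow}
|k_\alpha|\,\cC(e)(\alpha)=\int\Theta\,\sgn(V_\alpha)\bigl(V_\alpha e_\beta e_\gamma+V_\beta e_\alpha e_\gamma+V_\gamma e_\alpha e_\beta\bigr)\,\delta(k_\alpha+k_\beta+k_\gamma)\,d\beta\,d\gamma .
\end{equation}
Here all wave vectors lie in $\R^2$, and $\Theta=|s_\alpha s_\beta s_\gamma|\,G$ is symmetric.
\end{lemma}

\begin{proof}
Both $n$ and $U$ are horizontal, so $n_\beta$ and $n_\gamma$ are horizontal by \eqref{eq:inverse}. On each side of the line $\R n$, the planar measures are $dk_\beta=\lambda^2\,da\,db/\sin2x$ and $dU=2\sin2x\,dx\,dy$. Hence $\Theta\,dk_\beta=\lambda^5S^2a^2b^2\,dU$, and \eqref{eq:disc} becomes \eqref{eq:slow}.
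\end{proof}

This is consistent with Greenspan's observation, because the triads in \eqref{eq:slow} have three slow members. The restriction of $e$ to the slow plane is the limit of the wave spectrum as $k_3\to0$. It is not the spectrum of a separate two-dimensional flow.

\subsection{Area estimates near the collapsed endpoints}

Set
\[
\mu=\min(1,|a|,|b|),\qquad L=1+|a|+|b|,\qquad \rho=\min\bigl(|U|^2,\ 4-|U|^2,\ |U\times n|\bigr).
\]
An input mode collapses when $\mu\to0$, and the output mode collapses when $L\to\infty$. The function $\rho$ measures the distance to the singularities of the coordinates.

\begin{lemma}\label{lem:area}
On every horizontal slice of the ball $\{|U|<2\}$, and for $0<\eta\le\frac14$ and $\Lambda\ge1$,
\[
|\{\mu\le\eta\}|\lesssim\int_{\{\mu\le\eta\}}\rho^{-1/2}dU\lesssim\eta,\qquad
|\{L\ge\Lambda\}|\lesssim\Lambda^{-2},\qquad
\int_{\{L\ge\Lambda\}}\rho^{-1/2}dU\lesssim\Lambda^{-1}.
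\]
\end{lemma}

\begin{proof}
On a slice, each of $|U|^2$ and $|U\pm n|^2$ is a constant plus the squared distance to a point of the plane. So the set where one of them lies in an interval of length $t$ has area at most $\pi t$. Also $|U\times n|\ge|U\cdot\tau|$, where $\tau$ is a horizontal unit vector orthogonal to $n$. Hence $|\{\rho\le t\}|\lesssim t$, and $\int_E\rho^{-1/2}\lesssim|E|^{1/2}$ for every subset $E$ of the slice.

By \eqref{eq:inverse}, $L\le3/\sin2x$, while $|U|^2(4-|U|^2)=4\sin^22x$. Thus $L\ge\Lambda$ forces $|U|^2$ or $4-|U|^2$ to be $O(\Lambda^{-2})$. This proves the last two bounds.

For the first, note that $(a+b)^2-1=ab(4-|U|^2)$ and $2U\cdot n=-(a+b)|U|^2$. Therefore
\[
|U-n|^2-1=\frac{ab\,|U|^2(4-|U|^2)}{a+b-1},\qquad |U+n|^2-1=-\frac{ab\,|U|^2(4-|U|^2)}{a+b+1}.
\]
If $|b|\le\eta$, then $|a+1|\le|b|$ and we use the first identity. If $|a|\le\eta$, then $|b-1|\le|a|$ and we use the second. In both cases $b-a\ge\frac12$, so
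\[
|U\times n|=\tfrac12(b-a)\,|U|\sqrt{4-|U|^2}\gtrsim|U|^2(4-|U|^2).
\]
Thus $\rho\gtrsim|U|^2(4-|U|^2)$, and one of the two quantities $|U\pm n|^2-1$ is $O(\eta\rho)$. It follows that $|\{\mu\le\eta,\ \rho\le t\}|\lesssim\eta t$. Summing over dyadic $t\le2$ completes the proof.
\end{proof}

\subsection{Dependence on the output mode}

Let $\alpha,\alpha'$ have the same helicity, with $d:=|k_\alpha-k_{\alpha'}|\le\lambda/2$. We parametrize both discs by the horizontal vector $W=U+n$. A prime denotes the quantity attached to $\alpha'$ at the same $W$. We set $\rho\mu=0$ where $|U|\ge2$.

\begin{lemma}\label{lem:move}
There is $c>0$ such that, if $0<d\le c\lambda\max(\rho\mu,\rho'\mu')$, then $\rho'/\rho$, $a'/a$ and $b'/b$ lie in $[\frac12,2]$, and
\[
\lambda|a-a'|+\lambda|b-b'|+|k_\beta-k_{\beta'}|+|k_\gamma-k_{\gamma'}|\lesssim Ld/\rho .
\]
\end{lemma}

\begin{proof}
Differentiate in $n$ at fixed $W$. The function $\rho$ is Lipschitz. We have
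\[
a+b=-\frac{2U\cdot n}{|U|^2},\qquad b-a=\frac{2|U\times n|}{|U|\sqrt{4-|U|^2}},\qquad
\xi=\frac U{|U|},\qquad \xi'=\frac{|U|\,(n-(n\cdot\xi)\xi)}{|U\times n|}.
\]
These formulas and \eqref{eq:inverse} give $|\nabla a|+|\nabla b|\lesssim L/\rho$ and $|\nabla n_\beta|+|\nabla n_\gamma|\lesssim1/\rho$. Since $L\mu\lesssim\min(|a|,|b|)$, the logarithmic derivatives of $a,b,\rho$ are $O(1/(\rho\mu))$. Now move the output along the segment between $k_\alpha$ and $k_{\alpha'}$, starting at the end where $\rho\mu$ is larger. The vector $n$ travels a distance $O(d/\lambda)$. For small $c$, a continuity argument gives the claim.
\end{proof}

\subsection{Splitting of the collision operator}

It is convenient to use the unknown $f=|k|^2e$ and the radial weights
\[
w(r)=r^2\jb r^{-m},\qquad v(r)=\jb r^{4-m}.
\]
We write $|f|_w=\sup|f|/w=\|e\|_{L^\infty_m}$ and $\|f\|=\|e\|_{X_m}$. Since $w(r)\lesssim r^{1/2}v(r)$,
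\begin{equation}\label{eq:holder}
|f(\sigma,k)-f(\sigma,k')|\lesssim\|f\|\,v(k)\,|k-k'|^{1/2}\qquad\text{whenever }|k|\sim|k'| .
\end{equation}
If in addition $|k-k'|\gtrsim|k|$, then $\|f\|$ can be replaced by $|f|_w$. Define
\[
K_0=S^2(b-a)\ge0,\qquad K_1=S^2(1-b)a^2,\qquad K_2=S^2(a-1)b^2 .
\]
Let $\chi=\chi(a)\in[0,1]$ be smooth and even, equal to $1$ for $|a|\le\eta_0$ and to $0$ for $|a|\ge2\eta_0$. The small absolute constant $\eta_0$ is fixed in Lemma~\ref{lem:A}. By \eqref{eq:disc}, the WKE is
\begin{equation}\label{eq:split}
\partial_tf=\cA_ff+\cR(f,f),\qquad \cR(f,g)=\cR^+(f,g)+f\,\ell(g),
\end{equation}
where
\begin{align*}
\cA_gf&=2\lambda^3\int_{D_\alpha}\chi\,g_\beta\,(K_0f_\gamma+K_2f_\alpha)\,dU,\\
\cR^+(f,g)&=2\lambda^3\int_{D_\alpha}(1-\chi)K_0\,f_\beta g_\gamma\,dU,\\
\ell(g)&=2\lambda^3\int_{D_\alpha}\bigl[K_1g_\gamma+(1-\chi)K_2g_\beta\bigr]dU .
\end{align*}
The function $\chi$ only distributes the terms. Nothing has been removed from the equation.

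\section{Estimates for the Bounded Part of the Collision Operator}\label{sec:R}

\begin{proposition}\label{prop:R}
If $m>5$, then $|\cR^+(f,g)|_w\lesssim|f|_w|g|_w$ and $\sup|\ell(g)|\lesssim|g|_w$. If $m\ge9$, then also $\|\cR(f,g)\|\lesssim\|f\|\,\|g\|$.
\end{proposition}

\begin{proof}
We normalize the relevant norms of $f$ and $g$ to be one.

\smallskip\noindent\textbf{Kernels and dyadic regions.}
If $|b|\le\frac14$, then $|S|\le2|b|$. If $|a|\le\eta_0$, then $1-\chi=0$, while $K_1$ contains the factor $a^2$. Hence each kernel $K$ occurring in $\cR$ satisfies
\begin{equation}\label{eq:K}
|K|+L\mu\,|\nabla_{a,b}K|\lesssim\mu^2L^h,\qquad h=3\text{ in }\cR^+,\quad h=5\text{ in }\ell .
\end{equation}
We cover the disc by the sets
\[
I_\eta=\{\eta/2<\mu\le\eta\},\qquad II_\Lambda=\{\mu>\tfrac14,\ \Lambda\le L<2\Lambda\},
\]
with dyadic $\eta\le\frac14$ and $\Lambda\ge1$. On $I_\eta$ we have $L\sim1$, and the inputs have lengths $\sim\eta\lambda$ and $\sim\lambda$. On $II_\Lambda$ both inputs have length $\sim\Lambda\lambda$. When $z$ runs over any dyadic sequence, $\sum z^pw(z)\lesssim1$ for $0\le p\le3$ if $m>5$. If $m\ge9$, the same holds for $p=4$, and $\sum z^pv(z)\lesssim1$ for $p\in\{3,\frac92\}$.

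\smallskip\noindent\textbf{Uniform bounds.}
By Lemma~\ref{lem:area}, the contributions of $I_\eta$ and $II_\Lambda$ to $\ell(g)$ are at most constant multiples of
\[
(\eta\lambda)^3\bigl[w(\eta\lambda)+w(\lambda)\bigr]\qquad\text{and}\qquad(\Lambda\lambda)^3w(\Lambda\lambda).
\]
Their sum is $O(1)$. For $\cR^+$ the contributions are bounded by
\[
(\eta\lambda)^3w(\eta\lambda)w(\lambda)\qquad\text{and}\qquad\lambda^3\Lambda\,w(\Lambda\lambda)^2\le(\Lambda\lambda)^3w(\Lambda\lambda)w(\lambda).
\]
Their sum is $O(w(\lambda))$.

\smallskip\noindent\textbf{H\"older bounds.}
Take $\alpha,\alpha'$ as in Lemma~\ref{lem:move} and subtract the integrands at the same $W$. Where the hypothesis of that lemma holds, $\lambda^3K$ changes by at most
\[
C\lambda^3\mu^2L^h\frac d{\lambda\rho\mu}\lesssim\lambda^3\mu^2L^h\Bigl(\frac d{\lambda\rho\mu}\Bigr)^{1/2}.
\]
There the input modes keep their helicities. By \eqref{eq:holder}, an input factor evaluated at length $z$ changes by $O(v(z)(Ld/\rho)^{1/2})$. Where the hypothesis fails, we bound the two integrands separately, using $1\lesssim(d/(\lambda\rho\mu))^{1/2}$ and its primed version. Write $w_\beta=w(|k_\beta|)$, and similarly for the other weights. Up to the same expressions at $\alpha'$, we obtain
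\begin{align*}
\frac{|\ell(g)(\alpha)-\ell(g)(\alpha')|}{d^{1/2}}&\lesssim\lambda^3\int\frac{\mu^2L^5}{\rho^{1/2}}\Bigl[\frac{w_\beta+w_\gamma}{(\lambda\mu)^{1/2}}+L^{1/2}(v_\beta+v_\gamma)\Bigr]dU,\\
\frac{|\cR^+(\alpha)-\cR^+(\alpha')|}{d^{1/2}}&\lesssim\lambda^3\int\frac{\mu^2L^3}{\rho^{1/2}}\Bigl[\frac{w_\beta w_\gamma}{(\lambda\mu)^{1/2}}+L^{1/2}(v_\beta w_\gamma+w_\beta v_\gamma)\Bigr]dU .
\end{align*}
We apply the weighted bounds of Lemma~\ref{lem:area}. In the first line, $I_\eta$ and $II_\Lambda$ contribute
\[
(\eta\lambda)^{5/2}\bigl[w(\eta\lambda)+w(\lambda)\bigr]+(\eta\lambda)^3\bigl[v(\eta\lambda)+v(\lambda)\bigr]
\quad\text{and}\quad
\lambda^{-3/2}\bigl[(\Lambda\lambda)^4w(\Lambda\lambda)+(\Lambda\lambda)^{9/2}v(\Lambda\lambda)\bigr].
\]
The total is $O(1+\lambda^{-3/2})$. Since $w(\lambda)(1+\lambda^{-3/2})\lesssim v(\lambda)$ and $\ell(g)$ is bounded, this gives the required estimate for $f\ell(g)$.

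In the second line we use $w\lesssim v$ and $w(z)\lesssim z^{1/2}v(z)$. The two contributions are at most constant multiples of
\[
(\eta\lambda)^3v(\eta\lambda)\,v(\lambda)\qquad\text{and}\qquad
\lambda^3\Lambda^{5/2}w(\Lambda\lambda)v(\Lambda\lambda)\le(\Lambda\lambda)^3w(\Lambda\lambda)\,v(\lambda).
\]
The total is $O(v(\lambda))$.
\end{proof}

\begin{remark}[Continuity and conservation laws]\label{rem:cons}
The uniform bounds hold on every horizontal slice. The same dyadic sum, with kernels of size $O(1)$, bounds each of the two terms of $\cA_gf$ by $C\lambda^2|g|_w|f|_w\,w(\lambda)$. All these sums converge locally uniformly in $\alpha$, and the integrands are bounded on each dyadic region. Hence, if $e\in L^\infty_m$ is continuous and $m>5$, the integral \eqref{eq:disc} is continuous in $\alpha$ and in the height of the slice. It is jointly continuous in time when $e$ is.

In particular, replace $\delta(\Omega)$ in \eqref{eq:WKE} by an approximate identity. The resulting integrals are uniformly $O(\jb k^{2-m})$ and converge pointwise to \eqref{eq:disc}. Their triad measures are symmetric, and $\sum V_\alpha=\sum s_\alpha V_\alpha=0$ over each triad. For $m>6$, symmetrization and dominated convergence give $\int\cC(e)\,d\alpha=\int s_\alpha\,\cC(e)\,d\alpha=0$.
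\end{remark}

\section{Parametrization and Estimates for the High--Low--High Exchange}\label{sec:A}

On the support of $\chi$ the mode $\beta$ is long, and $\gamma$ has the helicity of $\alpha$. We write
\[
\alpha=(\sigma,k),\qquad\beta=(\sigma',q),\qquad\gamma=(\sigma,-k-q),\qquad\hat k=k/|k|,
\]
so that $f_\gamma=f(\sigma,k+q)$ by evenness. As a coordinate we use the horizontal part $p\in\R^2$ of $q$, and we set $\theta=p/|p|$ and $\varepsilon=|p|/|k|$. Integrals in $p$ include the sum over $\sigma'$. We omit $\sigma$ when no confusion can arise.

\subsection{The exchange operator as a jump operator}

\begin{lemma}\label{lem:A}
There is an absolute constant $\varepsilon_1\in(0,\frac1{20}]$ such that, with $\eta_0=\varepsilon_1/4$,
\begin{equation}\label{eq:A}
\cA_gf(k)=\int_{\R^2}j\,\bigl[f(k+q)-\kappa f(k)\bigr]dp,\qquad j=\frac{|k|^2}{|p|}\,J\,g(\sigma',q),\qquad q=(p,|p|\zeta).
\end{equation}
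Here $\zeta$, $J\ge0$ and $\kappa>0$ depend on $\sigma,\sigma'$ and are smooth in $(\hat k,\theta,\varepsilon)\in S^2\times S^1\times[0,\varepsilon_1]$. We have $|\zeta|\le1$, $J=0$ for $\varepsilon\ge\varepsilon_1/2$, and
\[
\zeta=\varepsilon\zeta_1(\hat k,\theta)+O(\varepsilon^2),\qquad J=8|\hat k\times\theta|^2+O(\varepsilon),\qquad\kappa=1+\varepsilon\,\hat k\cdot\theta+O(\varepsilon^2),
\]
where $\zeta_1$ is odd in $\theta$. If $k_3=0$, then $\zeta=0$.
\end{lemma}

\begin{proof}
With $o(k)=k_3/|k|$ and $q=(p,|p|\zeta)$, the resonance function is
\[
\Omega=\sigma'\frac\zeta{\sqrt{1+\zeta^2}}-\sigma\Bigl[o\bigl(\hat k+\varepsilon(\theta,\zeta)\bigr)-o(\hat k)\Bigr].
\]
The bracket is $O(|q|/|k|)$. So on the support of $\chi$ a zero of $\Omega$ has $|\zeta|\le1$, provided $\varepsilon_1$ is small. In that range $\partial_\zeta\Omega$ does not vanish. The implicit function theorem gives a unique smooth zero, with $\zeta_1=\sigma\sigma'\,\nabla o(\hat k)\cdot\theta$. It is $\zeta=0$ when $k_3=0$.

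We undo the change of variables \eqref{eq:jac} and integrate $\delta(\Omega)$ in $q_3$. This gives \eqref{eq:A} with
\[
J=\frac{2\chi(a)\,G\,(b-a)^2}{b^2(1+\zeta^2)\,|\partial_\zeta\Omega|},\qquad\kappa=\frac{(1-a)b^2}{b-a},\qquad G=\frac{S^2|\hat k\times(\theta,\zeta)|^2}{b^2(1+\zeta^2)} .
\]
Here $a=\sigma\sigma'\varepsilon\sqrt{1+\zeta^2}$, $b=|\hat k+\varepsilon(\theta,\zeta)|=1+\varepsilon\,\hat k\cdot\theta+O(\varepsilon^2)$, and $|\partial_\zeta\Omega|=1+O(\varepsilon)$. The expansions follow.
\end{proof}

All jumps in \eqref{eq:A} satisfy $|q|\le|k|/10$. For $m>5$ we have
\begin{equation}\label{eq:rates}
\int|j|\,dp\lesssim|k|^2|g|_w,\qquad\int|j|\,\varepsilon^2\,dp\lesssim|g|_w\int_0^\infty r^2w(r)\,dr\lesssim|g|_w .
\end{equation}

\subsection{Cancellation of the drift}

The bounds \eqref{eq:rates} leave a first-order term of size $|k|$. The next estimate removes it.

\begin{proposition}\label{prop:weight}
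Let $\Phi>0$ be a radial $C^2$ function on $\R^3\setminus\{0\}$ such that
\[
|k||\nabla\Phi(k')|+|k|^2|\nabla^2\Phi(k')|\le C_\Phi\Phi(k)\qquad\text{for }|k'-k|\le|k|/10 .
\]
If $m\ge9$, then $|\cA_g\Phi|\lesssim_{\Phi}\|g\|\,\Phi$. On the slow plane, $|\cA_g\Phi|\lesssim_\Phi|g|_w\Phi$ for every $m>5$.
\end{proposition}

\begin{proof}
By Taylor's formula and Lemma~\ref{lem:A},
\[
\frac{\Phi(k+q)}{\Phi(k)}-\kappa=\varepsilon\,c(k,\theta)+O(\varepsilon^2),\qquad c=\theta\cdot\Bigl(\frac{|k|\nabla\Phi}{\Phi}-\hat k\Bigr).
\]
Hence \eqref{eq:rates} gives
\[
\frac{\cA_g\Phi}\Phi=8|k|\int_{|p|\le\varepsilon_1|k|}|\hat k\times\theta|^2\,c(k,\theta)\,g(\sigma',q(p))\,dp+O(|g|_w).
\]
The factor multiplying $g$ is bounded and odd in $p$. As $g$ is even, we may replace $g(q(p))$ by $\frac12[g(q(p))-g(-q(-p))]$. On the slow plane this difference is zero. In general $|q(p)+q(-p)|\lesssim|p|\varepsilon^2$, because $\zeta_1$ is odd. By \eqref{eq:holder}, the first term is then at most a constant times
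\[
|k|\,\|g\|\int v(|p|)\,|p|^{1/2}\varepsilon\,dp=\|g\|\int v(|p|)\,|p|^{3/2}\,dp\lesssim\|g\| .\qedhere
\]
\end{proof}

\subsection{Comparison of two outputs}

\begin{lemma}\label{lem:pair}
Let $m\ge9$ and $d=|k-k'|\le|k|/8$. Let $q',j',\kappa'$ correspond to $k'$ at the same $p$. Then $|q-q'|\lesssim\varepsilon^2d$, and
\begin{multline*}
\cA_gf(k)-\cA_gf(k')=\int j\,\Bigl[f(k+q)-f(k'+q')-\kappa\bigl(f(k)-f(k')\bigr)\Bigr]dp\\
+O\bigl(\|g\|\,|f|_w\,v(k)\,d^{1/2}\bigr).
\end{multline*}
\end{lemma}

\begin{proof}
Both $q$ and $q'$ are defined on the supports of $j$ and $j'$. Since $\zeta/\varepsilon$ is smooth, $|\nabla_kq|\lesssim|p|\varepsilon/|k|=\varepsilon^2$. The error term is exactly
\[
\int(j-j')f(k'+q')\,dp-f(k')\int(j\kappa-j'\kappa')\,dp .
\]
The $k$-gradients of $|k|^2J$ and $|k|^2J\kappa$ are $O(|k|)$, and $|g(q)-g(q')|\lesssim\|g\|v(|p|)\,\varepsilon\,d^{1/2}$. Therefore
\[
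\int\bigl(|j-j'|+|j\kappa-j'\kappa'|\bigr)dp\lesssim\|g\|\,|k|\,(d+d^{1/2})\lesssim\|g\|\jb k^{3/2}d^{1/2}.
\]
We conclude because $\jb k^{3/2}w(k)\lesssim v(k)$.
\end{proof}

\section{Local Well-Posedness}\label{sec:LWP}

\begin{proof}[Proof of Theorem~\ref{thm:LWP}]
Fix a smooth nonincreasing function $\phi$ equal to $1$ on $[0,1]$ and to $0$ on $[2,\infty)$. For $N\ge1$ let $\cA^N=\phi(|k|/N)\,\cA$, and let $\cA^\infty=\cA$. The extra factor has gradient $O(1/|k|)$. So \eqref{eq:rates}, Proposition~\ref{prop:weight} and Lemma~\ref{lem:pair} hold for $\cA^N$ uniformly in $N$, with the factor included in $j$.

\smallskip\noindent\textbf{Step 1: the truncated equation.}
For $N<\infty$, consider
\begin{equation}\label{eq:trunc}
\partial_tf=\cA^N_ff+\cR(f,f),\qquad f(0)=f_0=|k|^2e_0 .
\end{equation}
By Proposition~\ref{prop:R}, \eqref{eq:rates} and Lemma~\ref{lem:pair}, the right side is a bounded quadratic map for the norm $\|\cdot\|$. Thus \eqref{eq:trunc} has a solution for as long as $\|f(t)\|$ stays bounded.

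The right side is the sum of a bilinear form with nonnegative kernel, which is bounded for $|\cdot|_w$, and of $f$ times a bounded function. Variation of constants gives $|f_-(t)|_w\le C\int_0^t|f_-|_w$ on compact time intervals, where $f_-$ is the negative part. Hence $f\ge0$, and so $j\ge0$.

\smallskip\noindent\textbf{Step 2: bounds independent of $N$.}
Assume $\|f(t)\|\le K$ on $[0,T]$. For a large constant $C_1$, define $y$ by
\[
y'=C_1K(y+K),\qquad y(0)=\|f_0\| .
\]
By Propositions~\ref{prop:R} and~\ref{prop:weight}, $u=f-yw$ satisfies $\partial_tu\le\cA^N_fu$. Lemma~\ref{lem:comp} with $\Phi=w$ gives $f\le yw$.

Next put $\Phi(k,k')=v(k)|k-k'|^{1/2}$. By the bound just proved, there is $C_2\ge1$ such that
\[
u(t,k,k'):=\pm\bigl(f(t,k)-f(t,k')\bigr)-C_2\,y(t)\,\Phi(k,k')
\]
is nonpositive for $|k|/8\le|k-k'|\le|k|/2$. We show that $u\le0$ also on $Z=\{0<|k-k'|<|k|/8\}$.

On $Z$, Lemma~\ref{lem:pair} gives $\Phi(k+q,k'+q')\le(1+C\varepsilon^2)\,v(k+q)\,|k-k'|^{1/2}$. By \eqref{eq:rates} and Proposition~\ref{prop:weight} applied to $v$,
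\[
\int j\,\bigl[\Phi(k+q,k'+q')-\kappa\,\Phi(k,k')\bigr]dp\le CK\,\Phi(k,k').
\]
The error in Lemma~\ref{lem:pair} and the increment of $\cR(f,f)$ are $O(K^2\Phi)$. For large $C_1$ we therefore have
\[
\partial_tu(k,k')\le\int j\,\bigl[u(k+q,k'+q')-\kappa\,u(k,k')\bigr]dp\qquad\text{on }Z .
\]
After one jump, the distance between the two points is at most $2|k-k'|\le|k+q|/2$, since $\varepsilon_1$ is small. So $u\le0$ at each pair that is reached outside $Z$, and these terms may be dropped. Lemma~\ref{lem:comp} gives $u\le0$ on $Z$.

We have proved $\|f(t)\|\le(1+C_2)y(t)$. Choose $K=4(1+C_2)\|f_0\|$ and $T=c_m/\|f_0\|$, with $c_m$ so small that $y\le2\|f_0\|$ on $[0,T]$. Then $\|f(t)\|\le K/2$. By continuity, the solution $f^N$ of \eqref{eq:trunc} exists on $[0,T]$ and obeys this bound for every $N$.

\smallskip\noindent\textbf{Step 3: differences.}
Let $f\ge0$ and $\tilde f$ solve the equations with parameters $N\le\tilde N\le\infty$, and assume $\|f\|\le K$ and $|\tilde f|_w\le K$. The difference $u=f-\tilde f$ satisfies
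\[
\partial_tu=\cA^N_fu+\cA^N_u\tilde f+(\cA^N_{\tilde f}-\cA^{\tilde N}_{\tilde f})\tilde f+\cR(u,f)+\cR(\tilde f,u).
\]
Let $w_1=\jb k^3w$ and $\Delta(t)=\sup|u(t)|/w_1$. The function $\Delta$ is continuous, since $|\partial_tu|\lesssim K^2w_1$. As $m-3>5$, both \eqref{eq:rates} and the uniform bounds of Proposition~\ref{prop:R} hold with $w_1$ in place of $w$. Hence the last four terms are $O\bigl(K(\Delta+K/N)\,w_1\bigr)$.

Define $y_1$ by $y_1'=CK(y_1+\Delta+K/N)$ and $y_1(0)=\Delta(0)$. For large $C$, Proposition~\ref{prop:weight} shows that $\pm u-y_1w_1$ are subsolutions of $\partial_t-\cA^N_f$. Moreover $u/w_1\to0$ as $|k|\to\infty$, uniformly in time, and the rates are bounded for bounded $k$. Lemma~\ref{lem:comp} gives $\Delta\le y_1$. By Gronwall's inequality,
\begin{equation}\label{eq:diff}
\Delta(t)\le\exp(CKt)\,\bigl(\Delta(0)+K/N\bigr).
\end{equation}

\smallskip\noindent\textbf{Step 4: conclusion.}
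By \eqref{eq:diff}, $f^N/w_1$ converges uniformly on $[0,T]\times\mathcal M$. The limit $f$ is continuous and nonnegative, and $\|f(t)\|\le K$. The bounds with weight $w_1$ allow us to pass to the limit in the time-integrated equation at each mode. So $e=f/|k|^2$ is a classical solution. Uniqueness and Lipschitz dependence are the case $N=\tilde N=\infty$ of \eqref{eq:diff}; note that no H\"older bound on $\tilde f$ was used. The conservation laws follow from Remark~\ref{rem:cons}.
\end{proof}

\section{Blow-up on the Zero-Frequency Plane}\label{sec:blowup}

Suppose, for a contradiction, that $e$ is a classical solution on $[0,\infty)$ with decay $m>5$, and that $e(0)$ is not zero on the slow plane. By Lemma~\ref{lem:slow} we may restrict $e$ to that plane. Throughout this section all wave vectors lie in $\R^2$, and $d\alpha$ is the planar measure summed over helicities.

\subsection{Lower bounds}

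\begin{lemma}[Spreading of positivity]\label{lem:pos}
We have $e(t,\sigma,k)>0$ for all $t>0$, $\sigma=\pm1$ and $k\ne0$.
\end{lemma}

\begin{proof}
By \eqref{eq:slow}, Proposition~\ref{prop:R} and \eqref{eq:rates}, on bounded time intervals
\[
\partial_te_\alpha\ge\frac1{|k_\alpha|}\int\Theta\,|V_\alpha|\,e_\beta e_\gamma\,\delta(k_\alpha+k_\beta+k_\gamma)\,d\beta\,d\gamma-C\jb{k_\alpha}^2e_\alpha .
\]
In particular, positivity at a mode persists. Let $P_t$ be the set of $k\ne0$ such that $e(t,\sigma,k)>0$ for some $\sigma$. It is open and symmetric. For fixed $\alpha$, the factor $\Theta|V_\alpha|$ vanishes only for $k_\beta$ in a null set. So the integral is positive, for both values of $\sigma_\alpha$, whenever $0\neq k_\alpha\in P_t+P_t$. At all later times both branches are then positive on $(P_t+P_t)\setminus\{0\}$.

The set $P_0$ contains a disc and its opposite, so $P_0+P_0$ contains a disc centered at the origin. Each further application of the argument doubles the radius of this disc, and takes an arbitrarily short time.
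\end{proof}

\begin{lemma}[Formation of tails]\label{lem:tail}
For each $\eta\in(0,1)$ there is a constant $C$, depending on the solution, such that $\log e(2,\sigma,k)\ge-C|k|^\eta$ for $|k|\ge1$.
\end{lemma}

\begin{proof}
We work on $1\le t\le2$, and constants may depend on the solution and on $\eta$. Put $\tau=t-1$ and $P(k)=|k|^\eta$. Let $h=\exp(-P/\tau)$, with $h=0$ at $\tau=0$. By Proposition~\ref{prop:R},
\[
\partial_tf\ge\cA_ff-C_0f .
\]
We claim that $\partial_th\le\cA_fh-C_0h$ for $|k|\ge R$, if $R$ is large.

Let $X=(P(k)-P(k+q))/\tau$. Since $\exp X\ge1+X+\frac12X_+^2$,
\[
\frac{\cA_fh}h\ge\int j(1-\kappa)\,dp+\int jX\,dp+\frac12\int jX_+^2\,dp .
\]
The first term is $\cA_f1$ and the second is $(P\cA_f1-\cA_fP)/\tau$. By the slow-plane case of Proposition~\ref{prop:weight}, they are $O(1)$ and $O(P/\tau)$.

In the third term we keep only the region $1\le|p|\le2$, $-\frac34\le\hat k\cdot\theta\le-\frac12$. There $f(\sigma',q)\ge c$ by Lemma~\ref{lem:pos} and continuity. For large $|k|$ we thus have $j\ge c|k|^2$ and $X\ge cP/(|k|\tau)$ in this region. Hence
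\[
\frac{\cA_fh}h-C_0\ge c\frac{P^2}{\tau^2}-C\frac P\tau-C\ge\frac P{\tau^2}=\frac{\partial_th}h
\]
for $|k|\ge R$, as claimed.

Let $c_0>0$ be the minimum of $f$ over $1\le t\le2$, $1\le|k|\le R$ and both helicities. Then $u=c_0h-f$ is nonpositive on this set and at $t=1$. Its positive part tends to zero uniformly as $|k|\to\infty$. We apply Lemma~\ref{lem:comp} on $Z=\{|k|>R\}$ with $\Phi=1$, dropping the jumps that leave $Z$. This gives $f(2,\sigma,k)\ge c_0\exp(-|k|^\eta)$ for all $|k|\ge1$.
\end{proof}

\subsection{A weighted entropy inequality}

Let $0<\nu\le\frac12$, and let $\phi$ be as in Section~\ref{sec:LWP}. Define
\[
\psi(r)=(1-\phi(r))\,r^{-1-\nu/2},\qquad
Y(t)=\int\psi(|k_\alpha|)^2\log e_\alpha(t)\,d\alpha,\qquad
M(t)=\int\frac{|k_\alpha|^3}{\jb{k_\alpha}^{\nu}}\,e_\alpha(t)\,d\alpha .
\]
The function $M$ is finite and continuous because $m>5$. The value $Y(2)$ is finite by Lemma~\ref{lem:tail} with $\eta=\nu/2$.

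\begin{proposition}\label{prop:entropy}
If $\nu$ is a sufficiently small absolute constant, then
\[
Y(t)\ge Y(2)+\int_2^tM(t')\,dt'\qquad\text{for all }t\ge2 .
\]
\end{proposition}

\begin{proof}
\textbf{Step 1: a lower bound that is linear in $e$.}
We first replace $\psi$ by $\psi_R(r)=\psi(r)\phi(r/R)$, and denote the resulting functional by $Y_R$. On the support of $\psi_R$ the solution is locally bounded below, so all integrals in this step converge absolutely. Put $h_\alpha=\psi_R(|k_\alpha|)^2/|k_\alpha|$, and consider the symmetric measure
\[
d\varpi=\Theta\,\delta(k_\alpha+k_\beta+k_\gamma)\,d\alpha\,d\beta\,d\gamma .
\]
By \eqref{eq:slow} and the exchange of $\beta$ and $\gamma$,
\[
Y_R'=\int h_\alpha\Bigl[|V_\alpha|\frac{e_\beta e_\gamma}{e_\alpha}+2\sgn(V_\alpha)V_\gamma\,e_\beta\Bigr]d\varpi .
\]
Let $\mathcal F=\{|k_\alpha|>2|k_\beta|,\ |k_\gamma|>2|k_\beta|\}$. This set is disjoint from its image under the exchange of $\beta$ and $\gamma$. So the integral of the first term is at least twice its integral over $\mathcal F$.

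On $\mathcal F$ we symmetrize in $\alpha$ and $\gamma$. This exchange sends $(V_\alpha,V_\gamma)$ to $(-V_\gamma,-V_\alpha)$. Set
\[
\varsigma=\sgn(V_\alpha V_\gamma)=-\sigma_\alpha\sigma_\gamma,\qquad
F_i=\psi_R(|k_i|)\Bigl(1-\frac{s_\beta}{s_i}\Bigr)^{1/2}\quad(i=\alpha,\gamma),
\]
so that $F_\alpha^2=h_\alpha|V_\gamma|$ and $F_\gamma^2=h_\gamma|V_\alpha|$. The symmetrized integrand is $e_\beta$ times
\[
h_\alpha|V_\alpha|\frac{e_\gamma}{e_\alpha}+h_\gamma|V_\gamma|\frac{e_\alpha}{e_\gamma}+\varsigma(F_\alpha^2+F_\gamma^2)
\ \ge\ 2F_\alpha F_\gamma+\varsigma(F_\alpha^2+F_\gamma^2)=\varsigma(F_\alpha+\varsigma F_\gamma)^2 .
\]
We obtain $Y_R'\ge\int e_\beta\,\cG_R(\beta)\,d\beta$, where
\begin{equation}\label{eq:G}
\cG_R(\beta)=\sum_{\sigma_\alpha,\sigma_\gamma}\Bigl[\int_{\mathcal F}\Theta\,\varsigma(F_\alpha+\varsigma F_\gamma)^2\,dk_\alpha+2\int_{\mathcal F^c}\Theta\,h_\alpha\sgn(V_\alpha)V_\gamma\,dk_\alpha\Bigr].
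\end{equation}

\smallskip\noindent\textbf{Step 2: expansion of the kernel.}
Write $q=k_\beta$, $k=k_\alpha$, $r=|k|$, and let $\vartheta$ be the angle between $k$ and $q$. Then
\[
\Theta=(s_\alpha+s_\beta+s_\gamma)^2\,\frac{r|q|\sin^2\vartheta}{|k+q|}.
\]
Let $\bar\psi=\jb r^{-1-\nu/2}$. We have $|\psi_R|+r|\psi_R'|+r^2|\psi_R''|\lesssim\bar\psi$. This constant, and those below, are independent of $R$ and $\nu$.

On $\mathcal F$ we have $|k+q|=r+|q|\cos\vartheta+O(|q|^2/r)$. If $\sigma_\gamma=\sigma_\alpha$, then
\[
|s_\alpha+s_\beta+s_\gamma|=2r+O(|q|),\qquad F_\alpha-F_\gamma=-\psi_R'(r)|q|\cos\vartheta+O(\bar\psi\,|q|^2/r^2).
\]
If $\sigma_\gamma=-\sigma_\alpha$, then
\[
s_\alpha+s_\beta+s_\gamma=|q|(\sigma_\beta-\sigma_\alpha\cos\vartheta)+O(|q|^2/r),\qquad F_\alpha+F_\gamma=2\psi_R(r)+O(\bar\psi\,|q|/r).
\]
Hence, up to an error $O(|q|^4r^{-1}\bar\psi^2)$, the first integrand in \eqref{eq:G} equals
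\begin{equation}\label{eq:two}
\begin{cases}
-4|q|^3\,(r\psi_R')^2\sin^2\vartheta\cos^2\vartheta,&\sigma_\gamma=\sigma_\alpha,\\[0.3em]
\phantom{-}4|q|^3\,\psi_R^2\,\sin^2\vartheta\,(\sigma_\beta-\sigma_\alpha\cos\vartheta)^2,&\sigma_\gamma=-\sigma_\alpha .
\end{cases}
\end{equation}
On $\mathcal F^c$ we have $r\le3|q|$. Since $|q||\sin\vartheta|\le|k+q|$, the second integrand in \eqref{eq:G} is $O(|q|^3\bar\psi^2)$.

Thus both integrands are $O(|q|^3\bar\psi(r)^2)$, uniformly in $R$. By dominated convergence, $\cG_R$ tends to the function $\cG$ defined with $\psi$ itself, and $|\cG_R|\le C_\nu|q|^3$. The weight $|q|^3$ is integrable against $e$. Also $Y_R(t)\to Y(t)\in[-\infty,\infty)$ by monotone convergence, since $e$ is bounded above. Therefore
\begin{equation}\label{eq:YG}
Y(t)\ge Y(2)+\int_2^t\!\int e_\beta\,\cG(\beta)\,d\beta\,dt' .
\end{equation}

\smallskip\noindent\textbf{Step 3: positivity of $\cG$.}
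We divide the $k$-plane into three regions.

\emph{The region $r>3|q|$.} It lies in $\mathcal F$. The angular integrals in \eqref{eq:two} are
\[
\int_0^{2\pi}\sin^2\vartheta\cos^2\vartheta\,d\vartheta=\frac\pi4,\qquad
\int_0^{2\pi}\sin^2\vartheta\,(1\pm\cos\vartheta)^2\,d\vartheta=\frac{5\pi}4 .
\]
Each line of \eqref{eq:two} occurs for two choices of helicities. So the leading terms contribute
\[
2\pi|q|^3\int_{3|q|}^\infty\bigl(5\psi^2-(r\psi')^2\bigr)\,r\,dr\ \ge\ \frac{|q|^3}{\jb q^{\nu}}\Bigl(\frac{3\pi}\nu-C\Bigr).
\]
Here we used that $5\psi^2-(r\psi')^2\ge3r^{-2-\nu}$ for $r\ge2$, and that $(2+3|q|)^{-\nu}\ge\frac12\jb q^{-\nu}$. The error terms contribute at most
\[
C|q|^4\int_{3|q|}^\infty\jb r^{-2-\nu}dr\lesssim|q|^3\jb q^{-\nu}.
\]

\emph{The region $|q|/2\le r\le3|q|$.} Its area is $O(|q|^2)$, so it contributes $O(|q|^3\jb q^{-\nu})$.

\emph{The region $r<|q|/2$.} It lies in $\mathcal F^c$. If $\sigma_\gamma=-\sigma_\beta$, then $s_\alpha+s_\beta+s_\gamma=O(r)$ and the integrand is $O(r^2|q|\psi^2)$. If $\sigma_\gamma=\sigma_\beta$, then
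\[
\Theta\,h_\alpha\sgn(V_\alpha)V_\gamma=4|q|^3\psi^2\sin^2\vartheta\,\sgn\Bigl(\cos\vartheta+\frac r{2|q|}\Bigr)+O(r|q|^2\psi^2).
\]
The leading term has a nonnegative integral in $\vartheta$. So this region contributes at least
\[
-C|q|^2\int_0^{|q|}r^2\psi^2\,dr\ge-C|q|^3\jb q^{-\nu}.
\]

Altogether,
\[
\cG(\beta)\ge\Bigl(\frac{3\pi}\nu-C\Bigr)|q|^3\jb q^{-\nu},
\]
with an absolute constant $C$. For small $\nu$ the first factor is at least one, and \eqref{eq:YG} gives the proposition.
\end{proof}

\subsection{Completion of the proof}

\begin{proof}[Proof of Theorem~\ref{thm:blowup}]
Fix $\nu$ as in Proposition~\ref{prop:entropy}, and let $A=\int\psi^2\,d\alpha<\infty$. On $\{\psi>0\}$ put $B=|k|^3\jb k^{-\nu}\psi^{-2}$. The function $\psi^2\log B$ is integrable. Jensen's inequality for the probability measure $A^{-1}\psi^2d\alpha$ gives
\[
Y=\int\psi^2\log(Be)\,d\alpha-\int\psi^2\log B\,d\alpha\le A\log\frac MA+C .
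\]
Thus $M\ge c\exp(Y/A)$, with an absolute constant $c>0$.

Let $H(t)=Y(2)+\int_2^tM$. This is a finite $C^1$ function on $[2,\infty)$, and $H\le Y$ by Proposition~\ref{prop:entropy}. Hence $H'\ge c\exp(H/A)$, and so
\[
0<\exp\bigl(-H(t)/A\bigr)\le\exp\bigl(-Y(2)/A\bigr)-\frac cA\,(t-2)\qquad\text{for all }t\ge2 .
\]
The right side is negative for large $t$, which is a contradiction.
\end{proof}

\appendix
\section{A Comparison Principle}\label{app}

The following standard form of the maximum principle for jump operators allows unbounded rates. In its applications, $\pi_t(z,\cdot)$ is the image of $j\,dp$ under the jump, restricted to $Z$. The rate $\Lambda_t$ is $\int j\kappa\,dp$, with the constant $C_0$ added in Lemma~\ref{lem:tail}.

\begin{lemma}\label{lem:comp}
Let $Z$ be a measurable space. For $0\le t\le T$ and $z\in Z$, let $\pi_t(z,\cdot)$ be a nonnegative measure on $Z$, and let $\Lambda_t(z)\ge0$. Suppose that a function $\Phi>0$ and a constant $C\ge0$ satisfy
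\[
\int\Phi\,d\pi_t(z,\cdot)\le(\Lambda_t(z)+C)\,\Phi(z).
\]
Let $u$ be $C^1$ in $t$, with $u(0,\cdot)\le0$, with $u/\Phi$ bounded above, and with
\[
\partial_tu(t,z)\le\int u(t,\cdot)\,d\pi_t(z,\cdot)-\Lambda_t(z)\,u(t,z).
\]
Assume that, for each $\eta>0$, $\Lambda$ is bounded on $[0,T]\times\{z:\sup_tu(t,z)>\eta\,\Phi(z)\}$. Then $u\le0$.
\end{lemma}

\begin{proof}
Put $\tilde u=\exp(-Ct)\,u/\Phi$, and suppose that $M=\sup\tilde u>0$. The hypotheses give
\[
\partial_t\tilde u\le(\Lambda_t+C)(M-\tilde u).
\]
On the set of $z$ where $\sup_t\tilde u>M/2$, we have $\Lambda_t\le\bar\Lambda$ for some constant $\bar\Lambda$. Since $\tilde u(0,\cdot)\le0$, it follows that $M-\tilde u\ge M\exp(-(\bar\Lambda+C)T)$ on this set. This contradicts the definition of $M$.
\end{proof}

\begin{thebibliography}{99}

\bibitem{Shapira} S. Aharony Shapira and M. Shavit, Sign-indefinite helicity and the structure of weak turbulence in inertial and non-Hermitian waves, arXiv:2603.14181.

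\bibitem{AL} I. Ampatzoglou and T. L\'eger, On the ill-posedness of kinetic wave equations, \emph{Nonlinearity} 38 (2025), 115004.

\bibitem{Bellet} F. Bellet, F. S. Godeferd, J. F. Scott and C. Cambon, Wave turbulence in rapidly rotating flows, \emph{J. Fluid Mech.} 562 (2006), 83--121.

\bibitem{DavidGaltier} V. David and S. Galtier, Locality of triad interaction and Kolmogorov constant in inertial wave turbulence, arXiv:2212.04995.

\bibitem{DIP} Y. Deng, A. D. Ionescu and F. Pusateri, Local well-posedness of wave kinetic equations associated with water waves, arXiv:2610.28549.

\bibitem{DV} M. D. Donsker and S. R. S. Varadhan, On a variational formula for the principal eigenvalue for operators with maximum principle, \emph{Proc. Natl. Acad. Sci. USA} 72 (1975), 780--783.

\bibitem{EV} M. Escobedo and J. J. L. Vel\'azquez, On the theory of weak turbulence for the nonlinear Schr\"odinger equation, \emph{Mem. Amer. Math. Soc.} 238 (2015), no.~1124.

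\bibitem{Galtier03} S. Galtier, Weak inertial-wave turbulence theory, \emph{Phys. Rev. E} 68 (2003), 015301.

\bibitem{Galtier23} S. Galtier, A multiple time scale approach for anisotropic inertial wave turbulence, arXiv:2310.14640.

\bibitem{GST} I. M. Gamba, L. M. Smith and M.-B. Tran, On the wave turbulence theory for stratified flows in the ocean, arXiv:1709.08266.

\bibitem{Gelash} A. A. Gelash, V. S. L'vov and V. E. Zakharov, Complete Hamiltonian formalism for inertial waves in rotating fluids, arXiv:1604.07136.

\bibitem{GIT} P. Germain, A. D. Ionescu and M.-B. Tran, Optimal local well-posedness theory for the kinetic wave equation, \emph{J. Funct. Anal.} 279 (2020), 108570.

\bibitem{Greenspan} H. P. Greenspan, On the non-linear interaction of inertial modes, \emph{J. Fluid Mech.} 36 (1969), 257--264.

\bibitem{IL} H. Ishii and P.-L. Lions, Viscosity solutions of fully nonlinear second-order elliptic partial differential equations, \emph{J. Differential Equations} 83 (1990), 26--78.

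\bibitem{Kaplan} S. Kaplan, On the growth of solutions of quasi-linear parabolic equations, \emph{Comm. Pure Appl. Math.} 16 (1963), 305--330.

\bibitem{McComas} C. H. McComas and F. P. Bretherton, Resonant interaction of oceanic internal waves, \emph{J. Geophys. Res.} 82 (1977), 1397--1412.

\bibitem{Monsalve} E. Monsalve, M. Brunet, B. Gallet and P.-P. Cortet, Quantitative experimental observation of weak inertial-wave turbulence, \emph{Phys. Rev. Lett.} 125 (2020), 254502.

\bibitem{PanWu} Y. Pan and X. Wu, Local-in-time existence of $L^1$ solutions to the gravity water wave kinetic equation, arXiv:2603.10882.

\bibitem{PW} A. Pulvirenti and B. Wennberg, A Maxwellian lower bound for solutions to the Boltzmann equation, \emph{Comm. Math. Phys.} 183 (1997), 145--160.

\bibitem{ST} A. Soffer and M.-B. Tran, On the energy cascade of 3-wave kinetic equations: beyond Kolmogorov--Zakharov solutions, \emph{Comm. Math. Phys.} 376 (2020), 2229--2276.

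\bibitem{StT} G. Staffilani and M.-B. Tran, Entropy structures and long-time relaxation for 3-wave kinetic equations, arXiv:2605.10788.

\bibitem{Waleffe} F. Waleffe, The nature of triad interactions in homogeneous turbulence, \emph{Phys. Fluids A} 4 (1992), 350--363.

\bibitem{Wang} J. Wang, Local existence of strong solutions to the capillary wave kinetic equation, arXiv:2607.04263.

\bibitem{Xiang} H. Xiang, Resonant geometry and well-posedness for the 2D Boussinesq wave kinetic equation, arXiv:2608.15340.

\bibitem{Yarom} E. Yarom and E. Sharon, Experimental observation of steady inertial wave turbulence in deep rotating flows, \emph{Nature Physics} 10 (2014), 510--514.

\end{thebibliography}

\end{document}
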